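\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\dbinv}{\dba^{-1}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}

\title{On Quadratic Phases for the $\dba$-equation and a Short Reconstruction of Convection Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{\small {\bf Abstract:}
We give a short proof of Tamasan's theorem that the convection coefficients of a planar elliptic equation can be reconstructed from the Dirichlet-to-Neumann map. A single limit replaces the $\dba$-equation in the spectral parameter, and the coefficients need only lie in $L^p$, $p>2$.}
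\end{center}

\section{Introduction}

Cheng and Yamamoto \cite{CY} showed that boundary measurements determine real coefficients $b_1,b_2\in L^p$, $p>2$, in the planar equation $\Delta u+b_1u_{x_1}+b_2u_{x_2}=0$. Like Brown and Uhlmann \cite{BU} for conductivities, they used the scattering theory of Beals and Coifman \cite{BC}. Building on \cite{KT}, Tamasan \cite[Theorem 1.3]{T} gave a reconstruction for compactly supported coefficients in $W^{\varepsilon,p}$ on a simply connected Lipschitz domain. He also reports an independent reconstruction by Tong, Cheng and Yamamoto, which we have not seen.

The proof in \cite{T} inverts a nonlinear Fourier transform. This requires a second $\dba$-equation, in the spectral parameter, and the integrability of its coefficient, which rests on an $L^2$ bound for pseudo-differential operators with rough symbols. Nachman, Regev and Tataru \cite{NRT} later inverted the transform on all of $L^2$, using profile decompositions and new pseudo-differential estimates.

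Here we prove Tamasan's reconstruction theorem without that theory. We use the quadratic phases of Bukhgeim \cite{B}, for which the linear part of the scattering data already converges to the potential. Moving the center of the phase is a translation in frequency, so Sobolev's inequality and Plancherel's theorem dispose of the whole nonlinear part at once. The boundary step is also shorter. One scalar equation replaces the singular integral system of \cite{T}, and the gauge factor, whose boundary values are found there by a further limit, drops out of the data.

The closest earlier argument is that of Lakshtanov, Tejero and Vainberg \cite{LTV}, for Dirac systems with bounded potentials and no symmetry assumption. Our scattering data, the cancellation of the quadratic term and the transposition of one Cauchy transform all appear there. They construct solutions by a contraction argument based on stationary phase, and recover the potential weakly after averaging over annuli in a complex parameter. The two lemmas of Section 2 take the place of those estimates.

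Integration over the center is familiar for the Schr\"odinger equation, see \cite{BIY,Te,CW}, and our treatment of the linear term is the standard one from that setting. Lemma \ref{average} is in the spirit of the averaging of Haberman and Tataru \cite{HT}. Lemma \ref{resolvent} is the similarity principle of Bers and Vekua \cite{V}. The boundary equation is of the type introduced by Nachman and Novikov \cite{N,No} and used with quadratic phases in \cite{AFR}. The last step of the reconstruction is taken from \cite{T}. All these steps are proved below.

Throughout, $\Om\subset\R^2$ is a bounded Lipschitz domain, $2<p<\infty$, $z=x_1+ix_2$, and $\mu$ is area measure. Functions in $L^r(\Om)$ are extended by zero, and their norm is written $\|\cdot\|_r$. For $\tau>0$ and $a=a_1+ia_2\in\C$ let
$$E(z)=e^{\tau(z-a)^2/4}.$$
The dependence on $\tau$ and $a$ is usually suppressed.

\begin{theorem}[Forward scattering]\label{forward}
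Let $q\in L^p(\Om)$. For all $\tau>0$ and $a,c\in\C$, the equation
\begin{equation}\label{phys}
\dba\Psi+q\ol\Psi=0\quad\text{in }\C
\end{equation}
has exactly one solution $\Psi_c\in L^2_{loc}(\C)$ with $\Psi_c/E\to c$ at infinity. The quotient $\Psi_c/E$ is bounded, and
\begin{equation}\label{data}
t_\tau(a)=\frac{\tau}{4\pi}\int_\Om \frac{q}{E}\,\bigl(\ol{\Psi_1}+i\,\ol{\Psi_i}\bigr)\,d\mu
\end{equation}
is a continuous function of $a$.
\end{theorem}

\begin{theorem}[Inverse scattering]\label{inverse}
For every $q\in L^p(\Om)$ we have $t_\tau\to q$ in $L^1(\Om)$ as $\tau\to\infty$.
\end{theorem}

Now let $b_1,b_2\in L^p(\Om)$ be real valued, as they are in \cite{T}. For each $f\in H^{1/2}(\del\Om)$ the problem
\begin{equation}\label{conv}
\Delta u+b_1u_{x_1}+b_2u_{x_2}=0\ \text{ in }\Om,\qquad u|_{\del\Om}=f,
\end{equation}
has a unique solution $u\in H^1(\Om)$, see \cite{D}. Note that $\Delta u\in L^s(\Om)$ with $1/s=1/p+1/2<1$. The Dirichlet-to-Neumann map $\Lambda f=\del_\nu u$ is defined by the bilinear pairing
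$$\langle\Lambda f,v\rangle=\int_\Om(\nabla u\cdot\nabla v+v\,\Delta u)\,d\mu,\qquad v\in H^1(\Om),$$
and $\Lambda_0$ denotes this map for $b_1=b_2=0$. We need two explicit functions,
$$F(z)=\int_0^zE(\omega)\,d\omega,\qquad
G(z,\zeta)=\frac1{2\pi}\Bigl(\log|z-\zeta|+\re\int_\zeta^z\frac{E(\omega)/E(\zeta)-1}{\omega-\zeta}\,d\omega\Bigr).$$
Let $Bf$ be the boundary value on $\del\Om$ of the single layer potential
$$z\longmapsto\langle(\Lambda-\Lambda_0)f,G(z,\cdot)\rangle,\qquad z\notin\ol\Om.$$
We shall see that this boundary value exists. The operator $B$ is known once $\Lambda$ is.

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz domain and let $b_1,b_2\in L^p(\Om)$, $p>2$, be real valued. Then $b_1,b_2$ are reconstructed from $\Lambda$ by the following steps.
\begin{enumerate}
\item[(i)] For each $\tau>0$ and $a\in\Om$, the equation $f-Bf=\ol F$ has a unique solution $f=f_{\tau,a}\in H^{1/2}(\del\Om)$.
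\item[(ii)] The following limit exists in $L^1(\Om)$:
$$q(a)=-\lim_{\tau\to\infty}\frac{\tau}{8\pi}\bigl\langle(\Lambda-\Lambda_0)f_{\tau,a},\,1/E\bigr\rangle .$$
\item[(iii)] The equation $\dba g+\ol q\,\ol g=0$ has a unique solution $g\in L^2_{loc}(\C)$ tending to $1$ at infinity. It has no zeros, and
$$b_1+ib_2=4\,\ol q\,\ol g/g .$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{T}, and does without its assumptions of extra smoothness, compact support in $\Om$ and simple connectivity. In \cite{T} the map $\Lambda$ is given only on traces of $W^{2,p}$ solutions. That is enough here too, since $f_{\tau,a}$ turns out to be such a trace.

\section{Proof of Theorems \ref{forward} and \ref{inverse}}

We recall the classical properties of the Cauchy transform
$$\dbinv f(z)=\frac1\pi\int_\Om\frac{f(\zeta)}{z-\zeta}\,d\mu(\zeta),\qquad f\in L^s(\Om),\quad 1<s<\infty,$$
see \cite[Chapter I]{V}. It belongs to $W^{1,s}_{loc}(\C)$, and by Liouville's theorem it is the only solution of $\dba h=f$ that tends to zero at infinity. There it has the expansion
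\begin{equation}\label{expansion}
\dbinv f(z)=\frac1{\pi z}\int_\Om f\,d\mu+O(|z|^{-2}).
\end{equation}
Since $1/z\in L^{p/(p-1)}_{loc}$, the inequalities of H\"older and Young give
\begin{equation}\label{young}
\|\dbinv(Af)\|_r\le K\|A\|_p\|f\|_r,\qquad 2\le r\le\infty,
\end{equation}
with $K=K(\Om,p)$. For $A\in L^p(\Om)$, the functions $e^{\pm\dbinv A}$ are continuous, lie in $W^{1,p}_{loc}$ and tend to $1$ at infinity. Mollifying them shows that the Leibniz rule holds for their product with any $h\in L^2_{loc}$ such that $\dba h\in L^1_{loc}$.

Set
$$Q=q\,\ol E/E=q\,e^{-i\tau(x_1-a_1)(x_2-a_2)},\qquad Tf=\dbinv(Q\ol f).$$
The operator $T$ is conjugate linear. Constants $C$ below depend only on $\Om$, $p$ and $\|q\|_p$, and never on $\tau$ or $a$.

\begin{lemma}\label{resolvent}
For $2\le r\le\infty$, the real linear operator $I+T$ is invertible on $L^r(\Om)$, and $\|(I+T)^{-1}\|\le C$.
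\end{lemma}

\begin{proof}
Let $f\in L^r(\Om)$ and $v=f+Tf$ in $\Om$. The function $h=Tf$ is defined on all of $\C$ and satisfies $\dba h+Q\ol h=Q\ol v$. Put $A=Q\ol h/h$, with $A=0$ where $h=0$. Then $|A|\le|q|$ and $\dba h+Ah=Q\ol v$. Since $h$ vanishes at infinity,
$$h=e^{-\dbinv A}\,\dbinv\bigl(e^{\dbinv A}Q\ol v\bigr).$$
By \eqref{young}, $\|h\|_r\le K\|q\|_p\,e^{2K\|q\|_p}\|v\|_r$, and so $\|f\|_r\le C\|(I+T)f\|_r$. The same bound holds with $\theta T$ in place of $T$, for $0\le\theta\le1$. Hence invertibility passes from $I$ to $I+T$ by the method of continuity \cite[Theorem 5.2]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
For $\psi_c=\Psi_c/E$ the conditions read $\dba\psi_c+Q\ol{\psi_c}=0$ and $\psi_c\to c$, that is,
\begin{equation}\label{integral}
\psi_c+T\psi_c=c.
\end{equation}
This equation determines $\psi_c$ on $\C$ from its values on $\Om$. Lemma \ref{resolvent} gives uniqueness when $r=2$ and a bounded solution when $r=\infty$. By \eqref{young}, $T$ is norm continuous in $a$, so $\psi_c$ and $t_\tau$ are continuous in $a$.
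\end{proof}

From now on $r$ is fixed by $1/p+2/r=1$, so that $2<r<4$.

\begin{lemma}\label{average}
$\displaystyle\int_\Om\|\dbinv Q\|_r\,\|\dbinv\ol Q\|_r\,d\mu(a)\le C\tau^{-4/r}$.
\end{lemma}

\begin{proof}
Write $\hat h(\xi)=\int e^{-ix\cdot\xi}h\,d\mu$. Sobolev's inequality states that
$$\|h\|_{L^r(\R^2)}\le C\,\bigl\||\xi|^{1-2/r}\hat h\bigr\|_{L^2(\R^2)}$$
for tempered distributions $h$ with $\hat h\in L^1_{loc}$, see \cite[Theorem 1.38]{BCD}. The symbol of $\dbinv$ has modulus $2/|\xi|$, and conjugating $Q$ only reflects $|\hat Q|$ in the origin. Hence
$$\|\dbinv Q\|_r\,\|\dbinv\ol Q\|_r\le C\int_{\R^2}|\xi|^{-4/r}|\hat Q(\xi)|^2\,d\xi .$$
Let $Q_0=qe^{-i\tau x_1x_2}$ and $a^*=(a_2,a_1)$. Then $Q$ is a unimodular constant times $e^{i\tau a^*\cdot x}Q_0$, so the last integral equals
$$\tau^{-4/r}\int_{\R^2}|a^*+\eta/\tau|^{-4/r}\,|\hat Q_0(\eta)|^2\,d\eta .$$
As $4/r<2$, the integral of $|a^*+\eta/\tau|^{-4/r}$ over $a\in\Om$ is bounded independently of $\eta/\tau$. By Plancherel's theorem $\|\hat Q_0\|_{L^2}=2\pi\|q\|_2$, and the lemma follows.
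\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Let
$$\rho=\psi_1+i\psi_i=(\psi_1-1)+i(\psi_i-i).$$
By \eqref{integral}, $(I+T)(\psi_c-c)=-\ol c\,\dbinv Q$. Lemma \ref{resolvent} therefore gives
$$\|\rho\|_r\le C\|\dbinv Q\|_r .$$
Since $T$ is conjugate linear, \eqref{integral} also gives $\psi_1-i\psi_i=2-T\rho$. Insert this in the conjugate of \eqref{data} and use Fubini's theorem:
$$\ol{t_\tau(a)}=\frac\tau{4\pi}\int_\Om\ol Q\,(2-T\rho)\,d\mu
=\frac\tau{2\pi}\int_\Om\ol Q\,d\mu+\frac\tau{4\pi}\int_\Om Q\,\ol\rho\;\dbinv\ol Q\,d\mu .$$
By H\"older's inequality the last integral has modulus at most $\|q\|_p\|\rho\|_r\|\dbinv\ol Q\|_r$. Writing $q_\tau(a)=\frac\tau{2\pi}\int_\Om Q\,d\mu$, we obtain from Lemma \ref{average}
\begin{equation}\label{rate}
\|t_\tau-q_\tau\|_1\le C\tau^{1-4/r}=C\tau^{2/p-1}\longrightarrow0 .
\end{equation}
Finally, $q_\tau$ is the convolution of $q$ with $\frac\tau{2\pi}e^{-i\tau x_1x_2}$, so $\hat q_\tau=e^{i\xi_1\xi_2/\tau}\hat q$. By dominated convergence $q_\tau\to q$ in $L^2(\R^2)$, hence in $L^1(\Om)$.
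\end{proof}

\section{Recovering the convection coefficients}

Let $b=(b_1+ib_2)/4$. A real function $u$ solves the equation in \eqref{conv} exactly when $w=\del u$ solves
\begin{equation}\label{long}
\dba w+bw+\ol{bw}=0
\end{equation}
in $\Om$. Define
\begin{equation}\label{gauge}
g=e^{-\dbinv b},\qquad q=\ol b\,\ol g/g\in L^p(\Om),
\end{equation}
and let $\Psi_c$ and $t_\tau$ belong to this $q$. We shall see that these $q$ and $g$ are the ones in Theorem \ref{main}. The first lemma shows that $t_\tau$ can be read off from solutions of \eqref{long} without knowing $g$.

\begin{lemma}\label{reduction}
The function $W_c=g\Psi_c$ is the only solution in $L^2(\Om)$ of
\begin{equation}\label{wint}
w=cE-E\,\dbinv\bigl((bw+\ol{bw})/E\bigr).
\end{equation}
Moreover,
\begin{equation}\label{tW}
t_\tau(a)=-\frac\tau{4\pi}\int_\Om\frac1E\,\dba(W_1+iW_i)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
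When extended by the right-hand side, the solutions of \eqref{wint} are the solutions $w\in L^2_{loc}(\C)$ of \eqref{long} with $w/E\to c$. Since $\dba g=-bg$, the substitution $w=g\Psi$ turns \eqref{long} into \eqref{phys}. As $g\to1$, the first claim follows from Theorem \ref{forward}.

With $\rho=\psi_1+i\psi_i$ as before, \eqref{phys} and \eqref{data} give $t_\tau=-\frac\tau{4\pi}\int\dba\rho\,d\mu$, while the integrand in \eqref{tW} is $\dba(g\rho)$. Both $g-1$ and $\rho$ are $O(1/|z|)$. Thus $(g-1)\rho=O(|z|^{-2})$, and $\int\dba\bigl((g-1)\rho\bigr)\,d\mu=0$ by \eqref{expansion}.
\end{proof}

Next we pass to the boundary. Let $u$ solve \eqref{conv}, let $u_0$ be the harmonic extension of $f$, and let $H\in H^1(\Om)$ be harmonic. Then $\int_\Om\nabla(u-u_0)\cdot\nabla H\,d\mu=0$, and therefore
\begin{equation}\label{green}
\langle(\Lambda-\Lambda_0)f,H\rangle=\int_\Om H\,\Delta u\,d\mu .
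\end{equation}

The integral in the definition of $G$ is an entire function of $(z,\zeta)$. So $G$ is real, it differs from $\frac1{2\pi}\log|z-\zeta|$ by a smooth function harmonic in each variable, and
$$4\,\del_zG(z,\zeta)=\frac{E(z)}{\pi(z-\zeta)E(\zeta)} .$$
For $\phi\in L^s(\Om)$, $1<s<\infty$, put $\G\phi(z)=\int_\Om G(z,\zeta)\phi(\zeta)\,d\mu(\zeta)$. This is the Newtonian potential of $\phi$ plus a harmonic function, so it lies in $W^{2,s}_{loc}(\C)$ by \cite[Theorem 9.9]{GT}. In particular it is continuous and belongs to $H^1(\Om)$. It satisfies
\begin{equation}\label{potential}
\Delta\G\phi=\phi,\qquad 4\,\del\G\phi=E\,\dbinv(\phi/E).
\end{equation}
Taking $H=G(z,\cdot)$ with $z\notin\ol\Om$ in \eqref{green}, we see that $Bf$ exists and
$$Bf=(\G\Delta u)|_{\del\Om}.$$

\begin{lemma}[Boundary equation]\label{trace}
For each $c\in\C$, the equation
\begin{equation}\label{bie}
f-Bf=2\re(cF)
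\end{equation}
has exactly one real solution $f_c\in H^{1/2}(\del\Om)$. The corresponding solution $u_c$ of \eqref{conv} lies in $W^{2,p}(\Om)$ and satisfies $\del u_c=W_c$.
\end{lemma}

\begin{proof}
Let $f$ be real, let $u$ solve \eqref{conv}, and put $w=\del u$. The function $u-\G\Delta u-2\re(cF)\in H^1(\Om)$ is harmonic, with trace $f-Bf-2\re(cF)$. Hence \eqref{bie} holds if and only if
\begin{equation}\label{uint}
u=2\re(cF)-4\,\G(bw+\ol{bw})\quad\text{in }\Om .
\end{equation}
By \eqref{potential}, applying $\del$ to \eqref{uint} gives \eqref{wint}. So $w=W_c$, and then \eqref{uint} determines $u$. This proves uniqueness.

For existence, let $u_c$ be the right-hand side of \eqref{uint} with $w=W_c$. It is real, and it lies in $W^{2,p}(\Om)$ because $W_c$ is bounded on $\Om$. By \eqref{potential} and \eqref{wint}, $\del u_c=W_c$ and $\Delta u_c=-4(bW_c+\ol{bW_c})$. Thus $u_c$ solves the equation in \eqref{conv} and satisfies \eqref{uint}, so its trace solves \eqref{bie}.
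\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The operator $B$ is complex linear and preserves real functions, and $\ol F=\re F+i\re(iF)$. Separating real and imaginary parts, we see from Lemma \ref{trace} that $f_{\tau,a}=(f_1+if_i)/2$ is the unique solution.

(ii) We have $\dba W_c=\Delta u_c/4$ in $\Om$. So \eqref{tW}, together with \eqref{green} for $H=1/E$, gives
$$t_\tau(a)=-\frac\tau{16\pi}\int_\Om\frac{\Delta(u_1+iu_i)}{E}\,d\mu
=-\frac\tau{8\pi}\bigl\langle(\Lambda-\Lambda_0)f_{\tau,a},1/E\bigr\rangle .$$
By Theorem \ref{inverse} this converges in $L^1(\Om)$ to the potential $q$ of \eqref{gauge}.

(iii) The function $g$ of \eqref{gauge} has no zeros, tends to $1$, and satisfies $\ol q\,\ol g=bg=-\dba g$. This gives both the equation and the formula for $b_1+ib_2=4b$. Any solution tending to $1$ satisfies $g+\dbinv(\ol q\,\ol g)=1$. It is therefore unique by Lemma \ref{resolvent}, whose proof used only $|Q|\le|q|$ and so applies with $\ol q$ in place of $Q$.
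\end{proof}

\section{Concluding Remarks}

Both equations to be solved in Theorem \ref{main} are linear over $\R$. The one in step (i) is a Fredholm equation of the second kind, because $W^{2,s}(\Om)$ embeds compactly in $H^1(\Om)$ for $s>1$. It has no exceptional values of $\tau$ or $a$. Its data grow exponentially with $\tau$, and we make no claim of improved stability.

Up to explicit factors and conjugation, $t_\tau(a)$ is the usual scattering transform of $qe^{-i\tau x_1x_2}$ at a frequency proportional to $\tau a$. Theorem \ref{inverse} is thus an elementary relative of the large time asymptotics for the Davey--Stewartson II equation in \cite{NRT}. The scattering theorems for linear phases, which are the tools of \cite{T}, are neither used nor reproved here.

The assumption $p>2$ makes the exponentials $e^{\pm\dbinv A}$ bounded and the exponent in \eqref{rate} negative. Both properties fail at $p=2$, which the argument does not cover.

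\begin{thebibliography}{99}\small

\bibitem{AFR} K. Astala, D. Faraco and K. M. Rogers, Unbounded potential recovery in the plane, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016); arXiv:1304.1317.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BC} R. Beals and R. R. Coifman, The spectral problem for the Davey--Stewartson and Ishimori hierarchies, in {\em Nonlinear Evolution Equations: Integrability and Spectral Methods}, Manchester University Press, 1988.

\bibitem{BIY} E. Bl{\aa}sten, O. Yu. Imanuvilov and M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, {\em Inverse Probl. Imaging} 9 (2015); arXiv:1504.02207.

\bibitem{BU} R. M. Brown and G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, {\em Comm. Partial Differential Equations} 22 (1997), 1009--1027.

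\bibitem{B} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, {\em J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem{CW} C. I. C\^arstea and J.-N. Wang, Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.

\bibitem{CY} J. Cheng and M. Yamamoto, Determination of two convection coefficients from Dirichlet to Neumann map in the two-dimensional case, {\em SIAM J. Math. Anal.} 35 (2004), 1371--1393.

\bibitem{D} J. Droniou, Non-coercive linear elliptic problems, {\em Potential Anal.} 17 (2002), 181--203.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, {\em Duke Math. J.} 162 (2013), 497--516.

\bibitem{KT} K. Knudsen and A. Tamasan, Reconstruction of less regular conductivities in the plane, {\em Comm. Partial Differential Equations} 29 (2004); arXiv:math/0110298.

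\bibitem{LTV} E. Lakshtanov, J. Tejero and B. Vainberg, Uniqueness in the inverse conductivity problem for complex-valued Lipschitz conductivities in the plane, {\em SIAM J. Math. Anal.} 49 (2017); arXiv:1703.04905.

\bibitem{N} A. Nachman, Reconstructions from boundary measurements, {\em Ann. of Math.} 128 (1988), 531--576.

\bibitem{NRT} A. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, {\em Invent. Math.} 220 (2020); arXiv:1708.04759.

\bibitem{No} R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, {\em Funct. Anal. Appl.} 22 (1988), 263--272.

\bibitem{T} A. Tamasan, On the scattering method for the $\dba$-equation and reconstruction of convection coefficients, {\em Inverse Problems} 20 (2004); arXiv:math/0403468.

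\bibitem{Te} J. Tejero, Reconstruction of rough potentials in the plane, arXiv:1811.09481.

\bibitem{V} I. N. Vekua, {\em Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}
\end{document}
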